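\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmmain}{Theorem 4.3}
\newtheorem*{cormain}{Corollary 4.5}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wt}{\widetilde}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Triple linking numbers of derivatives and invertible ribbon knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Park--Powell invariant $\psi(K,P)$ records the triple linking numbers of the derivatives of a knot $K$ that represent a lagrangian $P$. For one lagrangian, it can be made zero without changing the Seifert form. We show that for two lagrangians there is exactly one constraint, a class of order at most two determined by the Seifert matrix, and that this class can be non-zero. As a corollary, infinitely many polynomials satisfying the Fox--Milnor condition are not the Alexander polynomial of any ribbon knot with tunnel number one. In addition, we find S-equivalence classes that contain ribbon knots and invertible knots, but no invertible ribbon knot.
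\end{abstract}

\maketitle

\section{Introduction}

A knot $K\subset S^3$ is \emph{slice} if it bounds a locally flat disk in $B^4$. It is \emph{$\Z[\Z]$-homology ribbon} if the disk can be chosen so that the Alexander module $\A(K)$ maps onto the Alexander module of the disk exterior. Ribbon knots and homotopy ribbon knots have this property. The Alexander polynomial of a slice knot has the form $f(t)f(t^{-1})$ \cite{FM66}, and its Seifert form vanishes on a half-rank summand, called a \emph{metabolizer}. A \emph{derivative} of $K$ is a link on a Seifert surface whose components form a basis of a metabolizer. Each derivative determines a \emph{lagrangian} $P\subset\A(K)$.

In general the Seifert form says nothing more about ribbonness. Every polynomial $f(t)f(t^{-1})$ with $f(1)=\pm1$ belongs to a ribbon knot \cite{Te59}, and so does every Seifert matrix with a metabolizer. On the other hand, every Alexander polynomial belongs to a strongly invertible knot \cite{Sa83}, and even to a knot with tunnel number one \cite{Fu96}. It is natural to ask whether these realization theorems can be combined. We show that they cannot.

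The obstruction comes from Milnor's triple linking numbers of derivatives. Park \cite{Pa16} showed that these numbers can vary among the derivatives of a fixed metabolizer. Park and Powell \cite{PP22} extracted from them an invariant $\psi(K,P)$, which vanishes for some $P$ if $K$ is $\Z[\Z]$-homology ribbon. They obtained knots with $\psi(K,P)\neq0$ for all $P$ by tying Borromean rings into the bands of a Seifert surface. Like the obstructions of Casson and Gordon \cite{CG86} and their recent extension by Brejevs \cite{Br26}, the invariant $\psi(K,P)$ is not determined by the Seifert form. Our main theorem says that part of the \emph{difference} between its values on two lagrangians is determined by it.

We write $N_t=N/(t-1)N$ for the coinvariants of a module $N$. The invariant $\psi(K,P)$ lies in $(\ext^3(\A(K)/P))_t$. Given two lagrangians $P_1$ and $P_2$, put $T=\A(K)/(P_1+P_2)$, and let $\omega\in(\ext^3T)_t$ be the image of $\psi(K,P_1)$ minus the image of $\psi(K,P_2)$.

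\begin{thmmain}
Let $P_1$ and $P_2$ be lagrangians of a knot $K$, and let $T$ and $\omega$ be as above.
\begin{enumerate}
\item The class $\omega$ depends only on a Seifert matrix of $K$ and on $P_1,P_2$, and $2\omega=0$.
\item Every pair of classes $\xi_i\in(\ext^3(\A(K)/P_i))_t$ whose images in $(\ext^3T)_t$ differ by $\omega$ equals $(\psi(K',P_1),\psi(K',P_2))$ for some knot $K'$ that is S-equivalent to $K$.
\item Suppose that $T$ is finite, that its $2$-primary part is killed by $2$, and that this part has an elementary divisor $g(t)^m$, with $g$ irreducible and $m$ not a power of $2$. Then $\omega\neq0$.
\end{enumerate}
\end{thmmain}

An inversion of a knot can interchange two lagrangians. In that case the theorem obstructs both of them at once. For $k\in\Z$ put
$$q_k=(t-1)(t^5+1)+2k(t^4-t^2),\qquad \Delta_k=(t^3+q_k)(t^3-q_k).$$
Each $\Delta_k$ satisfies the Fox--Milnor condition.

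\begin{cormain}
Let $K$ be an invertible knot with cyclic Alexander module and Alexander polynomial $\Delta_k$. Then every derivative of $K$, on every Seifert surface, has an odd triple linking number, and $K$ is not $\Z[\Z]$-homology ribbon. In particular, no ribbon knot with tunnel number one has Alexander polynomial $\Delta_k$.
\end{cormain}

Park and Powell ask whether $\psi$ can obstruct a slice knot from being ribbon. We fall short of answering that question: we do not know whether any knot in Corollary 4.5 is slice. What we settle is the realization question above, which we have not seen posed in print.

\section{Preliminaries}

\subsection{Seifert matrices and lagrangians}
Let $\Lambda=\Z[t,t^{-1}]$. Let $M_K$ be the zero surgery on $K$ and let $\wt M_K$ be its infinite cyclic cover. Then $\A(K)=H_1(\wt M_K)$ has no $\Z$-torsion, and $t-1$ acts on it invertibly. A \emph{lagrangian} is a submodule $P$ such that $B_P=\A(K)/P$ has no $\Z$-torsion and $P\otimes\Q$ is its own annihilator under the rational Blanchfield form. The components of a derivative lie in the lagrangian that it represents, and every lagrangian is represented by some derivative \cite[Section 5]{CHL10}.

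A disk-band form of a Seifert surface, with Seifert matrix $V$, identifies $\A(K)$ with the module $\A_V$ presented by $tV-V^\top$. The generators correspond to the meridians of the bands. We call this a \emph{marking} of $K$ by $V$. It allows us to compare the lagrangians of different knots.

\subsection{The invariant $\psi$}
For a lagrangian $P$ put $\Gamma_P=B_P\rtimes\Z$. There is a homomorphism $\varphi_P\colon\pi_1(M_K)\to\Gamma_P$, well defined up to conjugation. Following \cite{PP22}, define
$$\psi(K,P)=(\varphi_P)_*[M_K]\in H_3(\Gamma_P;\Z).$$

\begin{proposition}[{\cite[Section 1.2]{PP22}}]\label{ribbon}
If $K$ is $\Z[\Z]$-homology ribbon, then $\psi(K,P)=0$ for some lagrangian $P$.
\end{proposition}

Let $Y$ be a space with an infinite cyclic cover $\wt Y$. We will use the Wang sequence
$$H_n(\wt Y)\xrightarrow{\,t-1\,}H_n(\wt Y)\longrightarrow H_n(Y)\xrightarrow{\ w\ }H_{n-1}(\wt Y)\xrightarrow{\,t-1\,}H_{n-1}(\wt Y).$$
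For $Y=M_K$ the class $w[M_K]$ is, up to sign, the class $[F]$ of a lift of a capped-off Seifert surface. Since $B_P$ is a torsion-free abelian group, $H_3(B_P)=\ext^3B_P$. Hence $(\ext^3B_P)_t$ is a subgroup of $H_3(\Gamma_P)$.

The next proposition is due to Park and Powell \cite{PP22} and uses a cobordism from \cite{CHL10}. We include the short proof.

\begin{proposition}\label{derivative}
The class $\psi(K,P)$ lies in $(\ext^3B_P)_t$, and $[F]$ maps to zero in $H_2(B_P)$. If $P$ is represented by a derivative whose triple linking numbers are all even, then $\psi(K,P)$ reduces to zero in $H_3(\Gamma_P;\F_2)$.
\end{proposition}

\begin{proof}
Let $J$ be a $g$-component derivative representing $P$, and let $M_J$ be its zero surgery. Attach zero-framed $2$-handles to $M_K\times I$ along $J$. Since the components of $J$ lie in $P$, the map $\varphi_P$ extends over this cobordism.

In $M_J$ the Seifert surface compresses to a disk. So the new boundary is $M_J\#(S^1\times S^2)$, and the map to $\Z$ is dual to the non-separating sphere. Therefore $\psi(K,P)$ is the image of $[M_J]$ under a homomorphism $\pi_1(M_J)\to B_P$. This homomorphism factors through $H_1(M_J)=\Z^g$. The coordinates of $[M_J]$ in $\ext^3\Z^g$ are the triple cup products of $M_J$. Up to sign these are the numbers $\bar\mu_J(ijk)$ (see \cite{Co90}).

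This proves the assertions about $\psi(K,P)$. The assertion about $[F]$ follows from the naturality and exactness of the Wang sequence.
\end{proof}

\subsection{Duality modulo two}
The space $H^1(\wt M_K;\F_2)=\Hom(\A(K),\F_2)$ is finite-dimensional. By Milnor duality \cite{Mi68}, the pairing $(x,y)\mapsto\langle x\cup y,[F]\rangle$ on it is nonsingular. For a lagrangian $P$, let $L_P$ be the subspace $\Hom(B_P,\F_2)$.

\begin{proposition}\label{duality}
$L_P^\perp=L_P$.
\end{proposition}

\begin{proof}
The pairing vanishes on $L_P$, because $[F]$ maps to zero in $H_2(B_P)$. It remains to count dimensions.

Both $P$ and $B_P$ are finitely generated and $\Z$-torsion-free, and $t-1$ acts invertibly on them. Such a module has a square presentation matrix \cite[Section 3]{Le77}. Call the two determinants $d_P$ and $d_B$. They take the value $\pm1$ at $t=1$, so they are primitive. The Blanchfield form shows that $d_P(t)$ and $d_B(t^{-1})$ agree up to a unit of $\Q[t,t^{-1}]$, and hence up to a unit of $\Lambda$. Reducing modulo $2$ gives $\dim P/2P=\dim B_P/2B_P$.

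Since $B_P$ is torsion-free, the sequence $0\to P\to\A(K)\to B_P\to0$ remains exact modulo $2$. So $L_P$ has half the dimension of $H^1(\wt M_K;\F_2)$.
\end{proof}

\subsection{Borromean infection}
Let $N\subset S^3\setminus K$ be a neighborhood of a planar wedge of three circles $\eta_1,\eta_2,\eta_3$. Regard $N$ as the exterior of the trivial $3$-component string link, with meridians $\eta_i$. Replace $N$ by the exterior $N'$ of the Borromean string link, matching meridians and longitudes. The result is again $S^3$, and $K$ becomes a knot $K'$. We call this a \emph{null Borromean infection} if each $\eta_i$ has linking number zero with $K$.

We need the following consequence of the work of Naik and Stanford \cite{NS03}, in the form used in \cite[Section 2.4]{Pa16}.

\begin{proposition}\label{moves}
Two knots marked by the same Seifert matrix are related by a sequence of null Borromean infections along meridians of the bands. These infections respect the markings.
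\end{proposition}

\section{The effect of Borromean infection on $\psi$}

Park \cite[Lemma 4.1]{Pa16} observed that a Borromean infection changes the triple linking numbers of two homologous derivatives by the same amount. The following lemma is the corresponding statement for derivatives that represent different lagrangians.

\begin{lemma}\label{infection}
Let $K'$ be obtained from $K$ by a null Borromean infection. Let $a_1,a_2,a_3\in\A(K)$ be the classes of $\eta_1,\eta_2,\eta_3$ in one lift of $N$. Then $K'$ is S-equivalent to $K$, their Alexander modules and lagrangians are naturally identified, and there is a sign $\varepsilon$ such that
$$\psi(K',P)=\psi(K,P)+\varepsilon\,a_1\wedge a_2\wedge a_3$$
for every lagrangian $P$. Moreover, every triple of elements of $\A(K)$ arises in this way.
\end{lemma}

\begin{proof}
Write $M_K=C\cup N$ and $M_{K'}=C\cup N'$. The maps from $H_1(\partial N)$ to $H_1(N)$ and to $H_1(N')$ are onto and have the same kernel. Both $N$ and $N'$ lift to the infinite cyclic covers. So the Mayer--Vietoris sequences identify $\A(K)$ and $\A(K')$ with the same quotient of $H_1(\wt C)$. The knot $K$ has a Seifert surface that misses $N$. This is also a Seifert surface for $K'$, with the same Seifert matrix. Hence the knots are S-equivalent and the identification preserves Blanchfield forms.

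On $\pi_1(N)$ the map $\varphi_P$ factors through $H_1(N)=\Z^3$. So we may choose the classifying map $M_K\to K(\Gamma_P,1)$ to restrict to a composite
$$N\longrightarrow T^3\longrightarrow K(\Gamma_P,1).$$
Here the first map is an isomorphism on $H_1$, and the second sends the three generators to $a_1,a_2,a_3$. The map $\partial N\to T^3$ extends over $N'$, because its class in $H^1(\partial N;\Z^3)$ extends. The resulting map on $M_{K'}$ induces the homomorphism $\varphi_P$ for $K'$.

The two fundamental cycles differ by the closed manifold $N'\cup-N$. This is zero surgery on the Borromean rings, which is the $3$-torus. Its map to $T^3$ is an isomorphism on $H_1$, so it has degree $\varepsilon=\pm1$. The degree does not depend on $P$. This proves the formula.

Finally, any three elements of $\A(K)$ are represented by an embedded wedge of three loops in $S^3\setminus K$, each with linking number zero. Changing crossings of the wedge with itself makes it planar, and does not change the homotopy classes of the loops.
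\end{proof}

\section{Main theorem and applications}

We first prove two lemmas. The first is linear algebra. The second produces the trilinear form to which it applies.

\begin{lemma}\label{algebra}
Let $U$ be a finite-dimensional $\F_2$-vector space with an automorphism $t$, and let $\mu$ be a $t$-invariant symmetric trilinear form on $U$. Suppose that for every $x\neq0$ there is a $y$ with $\mu(x,x,y)\neq0$. Then in every elementary divisor $g(t)^m$ of $t$, the exponent $m$ is a power of $2$.
\end{lemma}

\begin{proof}
Choose an odd $r$ such that every irreducible factor of the characteristic polynomial of $t$ divides $t^r-1$. Since $t^r-1$ has no repeated factor, $u=t^r$ is unipotent, and its Jordan block sizes are the exponents $m$.

Define $q\colon U\to U^*$ by $q(x)=\mu(x,x,-)$. This map is linear because $\mu$ is symmetric and the field is $\F_2$. By hypothesis it is injective, so it is an equivariant isomorphism. Hence
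$$x*y=q^{-1}\big(\mu(x,y,-)\big)$$
is an equivariant bilinear product on $U$ that satisfies $x*x=x$.

Suppose that $u$ has a Jordan block $W$ of size $m$ with $2^a<m<2^{a+1}$, and put $e=2^{a+1}-1$. Let $\pi\colon U\to W$ be a $u$-equivariant projection. Define the $u$-equivariant map $p\colon W\otimes W\to W$ by $p(x\otimes y)=\pi(x*y)$. Identify
$$W=\F_2[X]/(X^m),\qquad W\otimes W=R=\F_2[X,Y]/(X^m,Y^m),$$
so that $u-1$ acts as $X$ on $W$ and as $Z=X+Y+XY$ on $R$.

The part of $Z^e$ of lowest degree is $(X+Y)^e=\sum_{i=0}^eX^iY^{e-i}$. It contains the monomial $X^{2^a}Y^{2^a-1}$, which is non-zero in $R$ because $2^a<m$. So $Z^e\neq0$. Every non-zero ideal of $R$ contains $X^{m-1}Y^{m-1}$. Thus, for $s=X^{m-1}\in W$, we can write $s\otimes s=Z^ec$ with $c\in R$. Since $e\geq m$,
$$s=\pi(s*s)=p(Z^ec)=X^e\,p(c)=0.$$
This is a contradiction.
\end{proof}

The next lemma imitates the identity that expresses the linking form of a $3$-manifold through the products $x\cup x\cup y$ modulo $2$ (see \cite{Tu83}). It also imitates the torsion pairing of an infinite cyclic cover due to Farber and Levine \cite{Fa77,Le77}.

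\begin{lemma}\label{form}
Let $P_1,P_2$ be lagrangians of $K$ such that $T=\A(K)/(P_1+P_2)$ is finite and its $2$-primary part is killed by $2$. Suppose that $\psi(K,P_1)$ and $\psi(K,P_2)$ both reduce to zero modulo $2$. Then $U=\Hom(T,\F_2)$ carries a form $\mu$ as in Lemma~\ref{algebra}.
\end{lemma}

\begin{proof}
Homology and cohomology in this proof have $\F_2$ coefficients unless stated otherwise. Write $M=M_K$, and write $B_i,\Gamma_i,L_i$ for the objects attached to $P_i$. Let $Y$ be the double mapping cylinder of
$$K(\Gamma_1,1)\longleftarrow M\longrightarrow K(\Gamma_2,1).$$
The three maps to $\Z$ are compatible, so $Y$ has an infinite cyclic cover $\wt Y$. It is the union of a $K(B_1,1)$ and a $K(B_2,1)$ along $\wt M$. Hence $H_1(\wt Y;\Z)=T$ and $H^1(\wt Y)=U$. Restriction to $\wt M$ identifies $U$ with $L_1\cap L_2$. Let $\partial$ and $\delta$ denote the Mayer--Vietoris connecting maps.

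By hypothesis $[M]$ maps to zero in $H_3(\Gamma_1)\oplus H_3(\Gamma_2)$. So there is a class $z\in H_4(Y)$ with $\partial z=[M]$. Put $v=w(z)\in H_3(\wt Y)$. The class $v$ is $t$-invariant, by exactness of the Wang sequence. The maps $w$ and $\partial$ commute, so $\partial v=[F]$. Therefore
$$\mu(x,y,y')=\langle x\cup y\cup y',v\rangle$$
is a $t$-invariant symmetric trilinear form on $U$.

Let $x\in U$. Since $B_i$ is torsion-free, $B_i/4B_i$ is a free $\Z/4$-module. So the homomorphism $B_i\to T\to\F_2$ given by $x$ lifts to $x_i\colon B_i\to\Z/4$. On $\A(K)$ we have $x_1-x_2=2d$ for some $d\in H^1(\wt M)$. We claim that
$$x\cup x=\delta(d).$$
To see this, let $\xi$ be a $\Z/4$-valued cochain on $\wt Y$ whose reduction is a cocycle representing $x$. Its coboundary is $2\beta$, where $\beta$ represents the Bockstein of $x$, which is $x\cup x$. On the $i$th half of $\wt Y$ we can write $\xi=\xi_i+2c_i$, where $\xi_i$ is a cocycle representing $x_i$. There $\beta$ is the coboundary of $c_i$. On $\wt M$ the cocycle $c_1-c_2$ represents $d$. This proves the claim.

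It follows that for every $y\in U$,
$$\mu(x,x,y)=\langle\delta(d\cup y),v\rangle=\langle d\cup y,[F]\rangle.$$
Suppose this vanishes for all $y$. By Proposition~\ref{duality},
$$d\in(L_1\cap L_2)^\perp=L_1+L_2.$$
Write $d=d_1+d_2$ with $d_i\in L_i$. Then $x_1-2d_1$ and $x_2+2d_2$ agree on $\A(K)$. So they define a homomorphism $T\to\Z/4$ that lifts $x$. By the hypothesis on $T$, every such homomorphism takes values in $2\Z/4$. Hence $x=0$.
\end{proof}

Now we prove the main theorem.

\begin{theorem}\label{main}
Let $P_1$ and $P_2$ be lagrangians of a knot $K$. Let $T=\A(K)/(P_1+P_2)$, and let $\omega\in(\ext^3T)_t$ be the image of $\psi(K,P_1)$ minus the image of $\psi(K,P_2)$.
\begin{enumerate}
\item The class $\omega$ depends only on a Seifert matrix of $K$ and on $P_1,P_2$, and $2\omega=0$.
\item Every pair of classes $\xi_i\in(\ext^3(\A(K)/P_i))_t$ whose images in $(\ext^3T)_t$ differ by $\omega$ equals $(\psi(K',P_1),\psi(K',P_2))$ for some knot $K'$ that is S-equivalent to $K$.
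\item Suppose that $T$ is finite, that its $2$-primary part is killed by $2$, and that this part has an elementary divisor $g(t)^m$, with $g$ irreducible and $m$ not a power of $2$. Then $\omega\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{infection}, a null Borromean infection changes $\psi(K,P_1)$ and $\psi(K,P_2)$ by the images of a single element of $\ext^3\A(K)$. So it does not change $\omega$. By Proposition~\ref{moves}, all knots marked by a given matrix $V$ give the same class $\omega$ for a given pair of lagrangians of $\A_V$.

Now replace the symplectic basis given by the bands of a Seifert surface by its negative. Every symplectic basis comes from a disk-band form, so this gives a second marking of $K$ by the same matrix $V$. The two markings differ by the automorphism $-1$ of $\A_V$. This automorphism preserves $P_1$ and $P_2$, and acts as $-1$ on $\ext^3T$. Hence $\omega=-\omega$.

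(2) For a submodule $P\subset\A=\A(K)$, the kernel of $\ext^3\A\to\ext^3(\A/P)$ is $I(P)=P\wedge\ext^2\A$. Since $I(P_1+P_2)=I(P_1)+I(P_2)$, the sequence
$$\ext^3\A\longrightarrow\ext^3(\A/P_1)\oplus\ext^3(\A/P_2)\longrightarrow\ext^3T\longrightarrow0$$
is exact, where the second map is the difference of the two projections. It remains exact after taking coinvariants. So the two classes $\xi_i-\psi(K,P_i)$ are the images of a single element of $\ext^3\A$. Write this element as a sum of terms $a_1\wedge a_2\wedge a_3$. For each term perform a null Borromean infection as in Lemma~\ref{infection}, replacing $a_1$ by $-a_1$ if the sign requires it. The resulting knot is $K'$.

(3) Suppose that $\omega=0$. By (2), there is a knot $K'$ with $\psi(K',P_1)=0$ and $\psi(K',P_2)=0$. Lemma~\ref{form} then gives a form $\mu$ on $\Hom(T,\F_2)$. This space is dual to the $2$-primary part of $T$, so its elementary divisors have the same exponents. This contradicts Lemma~\ref{algebra}.
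\end{proof}

We turn to examples. Recall that $q_k=(t-1)(t^5+1)+2k(t^4-t^2)$. Put $f_k=t^3+q_k$ and $f_k^*=t^6f_k(t^{-1})$. Since $t^6q_k(t^{-1})=-q_k(t)$, we have
$$f_k^*=t^3-q_k,\qquad \Delta_k=f_kf_k^*,\qquad f_k+f_k^*=2t^3.$$
Also $f_k(1)=1$, $f_k(-1)=-1$ and $f_k(0)=-1$. The polynomials $\Delta_k=t^6-q_k^2$ are distinct for distinct $k$.

\begin{corollary}\label{two}
Let $K$ be a knot with $\A(K)\cong\Lambda/(\Delta_k)$. Then $K$ has exactly two lagrangians $P_1$ and $P_2$, and the classes $\psi(K,P_1)$ and $\psi(K,P_2)$ do not both reduce to zero modulo $2$.
\end{corollary}

\begin{proof}
Modulo $2$ we have
$$f_k\equiv t^6+t^5+t^3+t+1\equiv(t^2+t+1)^3.$$
So if $f_k$ were reducible, it would have a monic quadratic factor. This factor would take values $\pm1$ at each of $0$, $1$ and $-1$, which forces it to be $t^2-t-1$ or $t^2+t-1$. The remainders of $f_k$ on division by these two polynomials are
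$$(6+4k)t+(2+2k)\qquad\text{and}\qquad-(10+4k)t+(6+2k).$$
Neither is zero for an integer $k$. Hence $f_k$ and $f_k^*$ are irreducible. They are coprime over $\Q$, because their sum is $2t^3$.

Thus $\A(K)\otimes\Q$ is a sum of two non-isomorphic simple modules. The Blanchfield form vanishes on each of them, since $f_k$ and $f_k^*$ are coprime. So the lagrangians are $P_1=f_k\A(K)$ and $P_2=f_k^*\A(K)$, and
$$T=\Lambda/(f_k,f_k^*)=\Lambda/(2,f_k)=\F_2[t]/\big((t^2+t+1)^3\big).$$
Since $3$ is not a power of $2$, the conclusion follows from Lemmas~\ref{algebra} and~\ref{form}.
\end{proof}

\begin{corollary}\label{invertible}
Let $K$ be an invertible knot with cyclic Alexander module and Alexander polynomial $\Delta_k$. Then every derivative of $K$, on every Seifert surface, has an odd triple linking number, and $K$ is not $\Z[\Z]$-homology ribbon. In particular, no ribbon knot with tunnel number one has Alexander polynomial $\Delta_k$.
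\end{corollary}

\begin{proof}
The annihilator of a cyclic module is its Fitting ideal, so $\A(K)\cong\Lambda/(\Delta_k)$. An inversion of $K$ gives a diffeomorphism $h$ of $M_K$ that acts as $-1$ on $H_1(M_K)$. A lift of $h$ induces an additive automorphism $h_*$ of $\A(K)$ with $h_*(ta)=t^{-1}h_*(a)$. This automorphism interchanges $P_1=f_k\A(K)$ and $P_2=f_k^*\A(K)$. So $h$ induces an isomorphism $\Gamma_{P_1}\to\Gamma_{P_2}$ that carries $\psi(K,P_1)$ to $\psi(K,P_2)$.

By Corollary~\ref{two}, it follows that both classes are non-zero modulo $2$. Propositions~\ref{derivative} and~\ref{ribbon} now give the first two assertions.

A knot with tunnel number one is invertible, by the hyperelliptic involution of a genus two Heegaard splitting. Its group has two generators. After a Nielsen transformation, one of them lies in the commutator subgroup and normally generates it. So its Alexander module is cyclic.
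\end{proof}

\begin{corollary}
For each $k$ there is an S-equivalence class with Alexander polynomial $\Delta_k$ that contains a ribbon knot and an invertible knot, but no invertible ribbon knot.
\end{corollary}

\begin{proof}
By \cite{Fu96} there is a knot $K$ with tunnel number one and Alexander polynomial $\Delta_k$. It is invertible and its Alexander module is cyclic. By Corollary~\ref{two} it has a lagrangian, so its Seifert matrix has a metabolizer. Realize this matrix by a disk-band surface in which the bands of the metabolizer form an unlink. The boundary of this surface is a ribbon knot that is S-equivalent to $K$. Every knot in the class has Alexander module $\Lambda/(\Delta_k)$, so Corollary~\ref{invertible} applies to each invertible one.
\end{proof}

We close with two remarks.

\begin{remark}\mbox{}
\begin{enumerate}
\item If $T$ is finite of odd order, then $\omega=0$ by Theorem~\ref{main}(1). By part (2), both invariants can then be made zero within the S-equivalence class. So for finite $T$ the prime $2$ is the only one at which two lagrangians interact in this way.
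\item The Alexander module of a general slice disk exterior may be larger than the image of $\A(K)$, and then Proposition~\ref{ribbon} does not apply. Our argument therefore does not show that the knots of Corollary~\ref{invertible} are not slice. If one of them were smoothly slice, it would be a counterexample to the slice-ribbon conjecture.
\end{enumerate}
\end{remark}

\end{document}
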